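# A scalar rotation proof of the Pimsner sequences for graded relative Cuntz–Pimsner algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patterson, Sierakowski, Sims and Taylor established six-term exact sequences in both variables of $KK$-theory for graded relative Cuntz–Pimsner algebras. From these they computed the graded $K$-theory and $K$-homology of relative graph algebras. We give a short proof of both results that quotes no structure theorem about Toeplitz–Pimsner or Cuntz–Pimsner algebras. The universal representation of a correspondence, tensored with any Hilbert space isometry, is again a representation. The $KK$-equivalence at the heart of the theorem then comes from rotating one column of the unilateral shift.

## 1. Introduction

Gradings are by $\mathbb Z/2$. We write Kasparov products by juxtaposition, from left to right, so that $[f][g]=[g\circ f]$.

**Theorem 1.** *Let $A$ and $B$ be separable graded $C^*$-algebras, with $A$ nuclear. Let $X$ be a countably generated graded $A$–$A$-correspondence with left action $\varphi$. Let $I\subseteq\varphi^{-1}(\mathcal K(X))$ be a graded ideal of $A$, with inclusion $\iota:I\to A$. Put $\mathcal O=\mathcal O_{X,I}$ and*
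$$\gamma=[\iota]-[{}_IX]\in KK(I,A),\qquad\text{where }[{}_IX]=[X,\varphi|_I,0].$$
*Then there are six-term exact sequences, indexed by $n\in\mathbb Z/2$,*
$$\cdots\to KK_n(B,I)\xrightarrow{\ \cdot\,\gamma\ }KK_n(B,A)\to KK_n(B,\mathcal O)\to KK_{n+1}(B,I)\to\cdots,$$
$$\cdots\to KK_n(\mathcal O,B)\to KK_n(A,B)\xrightarrow{\ \gamma\,\cdot\ }KK_n(I,B)\to KK_{n+1}(\mathcal O,B)\to\cdots.$$
*The maps between the groups of $A$ and of $\mathcal O$ are induced by the canonical homomorphism $A\to\mathcal O$.*

This is [PSST, Theorem 2.3], without the assumption made there that $X$ is nondegenerate. The formulas for graph algebras [PSST, Theorem 3.1] are proved in Section 4.

### Previous proofs

The ungraded sequences are due to Pimsner [Pi] and generalise those of Pimsner and Voiculescu [PV]. Katsura [Ka] treated the $K$-theory for arbitrary left actions, and Schafhauser [Sc] gave an approach to the $K$-theory through crossed products. Kumjian, Pask and Sims [KPS] proved the graded sequences for injective left actions by compact operators, and [PSST] removed these two restrictions. Lescure [Le] recently adapted Pimsner's Fock module argument to rings.

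Let $T$ be the Toeplitz algebra of $X$ and $\mathcal F$ its Fock module. The proof in [PSST], which follows Pimsner's, has four ingredients.

1. A Kasparov module $M$ on $\mathcal F\oplus\mathcal F$, twisted by the grading, is inverse to $A\to T$. This requires a homotopy of representations on $\mathcal F\otimes_AT$ and a check of its compactness conditions.
2. The Fock representation of $T$ is faithful, and it identifies the kernel of $T\to\mathcal O$ with $\mathcal K(\mathcal FI)$. This is quoted from [Pi, MS].
3. The Kasparov product of $M$ with the inclusion of this kernel is computed.
4. The algebra $T$ is nuclear. This is quoted from [RRS].

### What is new

We keep Pimsner's plan of comparing $A$, $T$ and $\mathcal O$, but we work with the homomorphisms
$$\Delta_W:T\to T\otimes B(\ell^2),\qquad a\mapsto a\otimes1,\quad x\mapsto x\otimes W,$$
which exist for every isometry $W$.

The homotopy in (1) becomes a path of *scalar* isometries, each a rank-one perturbation of the shift. The compactness condition is then automatic. No signs occur, because the second tensor factor is trivially graded. Ingredients (2) and (3) are not needed: a few lines of algebra inside $T$ take their place. Ingredient (4) follows in a paragraph from the same construction.

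The Fock module is used only to see that $A\to T$ is injective. We never write down a Kasparov module with a nonzero operator.

Several ideas have precursors. Tensoring generators with the shift goes back to [PV], and arguing with a pair of homomorphisms and split exactness goes back to Cuntz [Cu]. Gabriel and Grensing [GG] use analogues of our algebra $D$ and our pair $(\Delta,\sigma\Delta)$ for certain smooth subalgebras of Cuntz–Pimsner algebras. Their first tensor factor lies in $\mathcal O$, and their homotopy runs in a triple tensor product. Taking the universal algebra $T$ itself as the first factor is what allows a scalar homotopy; Pimsner's homotopy is its restriction to a submodule. The decomposition used in Proposition 4 appears in the Fock picture in [Ka, §8]. Proposition 5 uses finite sections, as in [SZ].

## 2. General facts

Tensor products of $C^*$-algebras are minimal, and $\overline{YZ}$ denotes the closed linear span of products. If $C,D$ are $C^*$-subalgebras of a $C^*$-algebra and $CD\subseteq D$, then $C+D$ is a $C^*$-algebra, $D$ is an ideal in it, and $(C+D)/D$ is a quotient of $C$.

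We use the following standard facts; see [Bl, §§17–19] for $KK$-theory. In (K1)–(K3), algebras are separable and graded, and homomorphisms are graded.

**(K1)** Homotopic homomorphisms have the same $KK$-class. If $f$ and $g$ have orthogonal ranges, then $[f+g]=[f]+[g]$.

**(K2)** Let $f:C\to D$ be a homomorphism, and let $Y\subseteq D$ be a closed graded right ideal with $f(C)\subseteq\overline{YY^*}$. Then $[f]=[Y,f,0]$, a homotopy being the module $\{g\in C([0,1],D):g(0)\in Y\}$.

In particular, if $f$ is injective with full hereditary range, then $[f]$ is invertible, because $Y=\overline{f(C)D}$ is a graded imprimitivity bimodule.

**(K3)** An extension $0\to J\to C\to C/J\to0$ with a graded completely positive contractive (c.p.c.) section induces six-term exact sequences in both variables of $KK$ [Sk, Theorem 1.1]. Consequently, if the section is a homomorphism, then
$$0\to KK(B,J)\to KK(B,C)\to KK(B,C/J)\to0$$
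is exact for every $B$.

**(N)** Nuclearity is preserved by Morita equivalence, quotients and extensions. A $C^*$-algebra is nuclear if its identity map is a point-norm limit of c.p.c. factorisations through nuclear algebras. See [BO] for these facts. A surjection onto a separable nuclear $C^*$-algebra has a c.p.c. section [CE].

## 3. Proof of Theorem 1

### 3.1. The algebras

A *representation* of $X$ in a $C^*$-algebra consists of a homomorphism $\pi$ on $A$ and a linear map $\psi$ on $X$ such that
$$\pi(a)\psi(x)=\psi(\varphi(a)x),\qquad \psi(x)\pi(a)=\psi(xa),\qquad \psi(x)^*\psi(y)=\pi(\langle x,y\rangle).$$
The Toeplitz algebra $T$ is generated by the universal representation. It is separable, and it inherits a grading from $A$ and $X$.

The creation operators on $A\oplus X\oplus X^{\otimes2}\oplus\cdots$ give a representation with $\pi$ injective. So we may regard $A$ and $X$ as subspaces of $T$. Write $i:A\to T$ for the inclusion.

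Put $X^0=A$. For $n\ge1$, let $X^n\subseteq T$ be the closed span of products of $n$ elements of $X$. Set $T_{m,n}=\overline{X^m(X^n)^*}$, so that $T_{m,0}=X^m$. The relations give $(X^n)^*X^{n+k}\subseteq X^k$, and hence
$$T_{m,n}^*=T_{n,m},\qquad T_{m,n}\,T_{n+k,l}\subseteq T_{m+k,l}\qquad(k,l,m,n\ge0).\tag{1}$$
Thus the graded subspaces $T_{m,n}$ span a dense $*$-subalgebra of $T$.

Left multiplication on $X$ is a homomorphism from $T_{1,1}$ onto $\mathcal K(X)$. It is injective, since for $c\in T_{1,1}$ the equation $cX=0$ implies $cc^*=0$. So for each $a\in I$ there is a unique $\theta(a)\in T_{1,1}$ with
$$\theta(a)x=ax\qquad(x\in X).$$
The map $\theta$ is a homomorphism. By uniqueness it is graded and satisfies $\theta(a)b=\theta(ab)$ for $b\in A$.

By definition, $\mathcal O=T/J$, where $J$ is the graded ideal generated by the elements
$$d(a)=a-\theta(a)\qquad(a\in I).$$

### 3.2. Tensoring with an isometry

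Let $\xi_0,\xi_1,\dots$ be the standard basis of $\ell^2$, let $e_{mn}$ be the matrix units of $\mathcal K=\mathcal K(\ell^2)$, and let $S\xi_n=\xi_{n+1}$. The algebra $C^*(S)$ contains $\mathcal K$ and has a character $\chi$ with $\chi(S)=1$ and $\chi(\mathcal K)=0$. Give $C^*(S)$ the trivial grading.

For any isometry $W\in C^*(S)$, the maps $a\mapsto a\otimes1$ and $x\mapsto x\otimes W$ form a representation of $X$. They therefore define a graded homomorphism $\Delta_W:T\to T\otimes C^*(S)$.

Write $\Delta=\Delta_S$, and let $\sigma$ be the endomorphism $c\mapsto(1\otimes S)c(1\otimes S^*)$ of $T\otimes C^*(S)$. For $w\in T_{m,n}$ we have
$$\Delta(w)=w\otimes S^mS^{*n},\qquad \Delta(w)-\sigma\Delta(w)=w\otimes e_{mn}.\tag{2}$$
So $\Delta-\sigma\Delta$ takes values in
$$D=\overline{\operatorname{span}}\,\{w\otimes e_{mn}: w\in T_{m,n},\ m,n\ge0\}\subseteq T\otimes\mathcal K.$$

**Lemma 2.** *The space $D$ is a graded $C^*$-algebra, and $A\otimes e_{00}$ is a full hereditary subalgebra of it. Moreover, $\Delta(T)D\subseteq D$ and $\sigma^k(D)D\subseteq D$ for all $k\ge0$.*

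*Proof.* Let $w\in T_{m,n}$ and $w'\in T_{r,l}$. Consider the products
$$(w\otimes S^mS^{*n})(w'\otimes e_{rl})\qquad\text{and}\qquad(w\otimes e_{m+k,n+k})(w'\otimes e_{rl}).$$
If one of them is nonzero, then $r\ge n$ and it equals $ww'\otimes e_{m+r-n,\,l}$, which lies in $D$ by (1). This proves the two inclusions. As $D$ is closed, graded and self-adjoint, the case $k=0$ shows that it is a graded $C^*$-algebra.

The subalgebra $A\otimes e_{00}$ is the corner $(1\otimes e_{00})D(1\otimes e_{00})$. It is full because $\overline{X^mA}=X^m$ and
$$xay^*\otimes e_{mn}=(x\otimes e_{m0})(a\otimes e_{00})(y\otimes e_{n0})^*$$
for $x\in X^m$, $a\in A$ and $y\in X^n$. ∎

### 3.3. The Toeplitz algebra is equivalent to $A$

**Proposition 3.** *The class $[i]\in KK(A,T)$ is invertible.*

*Proof.* Define $\kappa:T\to T\otimes\mathcal K$ by $\kappa(w)=w\otimes e_{00}$, and let $\kappa_A:A\to D$ be its restriction. Both $[\kappa]$ and $[\kappa_A]$ are invertible, by (K2) and Lemma 2.

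Put $P=\Delta(T)+D$ and $Q=\Delta(T)+T\otimes\mathcal K$. The homomorphism $\varepsilon=\mathrm{id}\otimes\chi$ kills $T\otimes\mathcal K$ and satisfies $\varepsilon\Delta=\varepsilon\sigma\Delta=\mathrm{id}_T$. So we have two extensions, both split by $\Delta$:
$$0\to D\xrightarrow{u}P\xrightarrow{\varepsilon}T\to0,\qquad 0\to T\otimes\mathcal K\xrightarrow{v}Q\xrightarrow{\varepsilon}T\to0.$$
By (K3), right multiplication by $[u]$ or by $[v]$ is injective. By (2), $\sigma\Delta$ maps into $P$, so it is a second section of the first extension. Hence (K3) gives a class $\mu\in KK(T,D)$ with
$$\mu[u]=[\Delta]-[\sigma\Delta]\quad\text{in }KK(T,P).\tag{3}$$

On $A$, the homomorphism $\Delta$ is the orthogonal sum of $\kappa_A$ and $\sigma\Delta$, because $1=e_{00}+SS^*$. Thus $[i]\mu[u]=[\kappa_A][u]$, and so
$$[i]\,\mu=[\kappa_A].\tag{4}$$

Now rotate the first column of $S$. For $0\le t\le\pi/2$, define an isometry $W_t$ by
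$$W_t\xi_0=(\cos t)\,\xi_1+(\sin t)\,\xi_0,\qquad W_t\xi_n=\xi_{n+1}\quad(n\ge1).$$
On the generators, $\Delta_{W_t}$ is continuous in $t$, and it takes values in $Q$ because $W_t-S\in\mathcal K$. So $(\Delta_{W_t})$ is a homotopy of graded homomorphisms $T\to Q$.

Since $W_0=S$ and $W_{\pi/2}=e_{00}+S^2S^*$, this homotopy runs from $\Delta$ to the orthogonal sum $\kappa+\sigma\Delta$. Therefore
$$[\Delta]-[\sigma\Delta]=[\kappa][v]\quad\text{in }KK(T,Q).$$
Let $\lambda:D\to T\otimes\mathcal K$ be the inclusion. Pushing (3) forward along $P\subseteq Q$ gives $\mu[\lambda][v]=[\kappa][v]$, and so
$$\mu\,[\lambda]=[\kappa].\tag{5}$$

By (4), $\mu$ has a left inverse, and by (5) it has a right inverse. So $\mu$ is invertible, and hence so is $[i]=[\kappa_A]\mu^{-1}$. ∎

### 3.4. The kernel is equivalent to $I$

Let $j:J\to T$ be the inclusion.

**Proposition 4.** *The map $d:I\to J$ is a graded homomorphism, $[d]$ is invertible, and $[d][j]=\gamma[i]$.*

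*Proof.* The map $d$ is linear, graded and $*$-preserving. The properties of $\theta$ give
$$d(a)X=0,\qquad d(a)b=d(ab)\qquad(a\in I,\ b\in A).\tag{6}$$
Hence $d(a)\theta(a')=0$ and $d(a)d(a')=d(a)a'=d(aa')$ for $a,a'\in I$. So $d$ is a homomorphism, and its range is orthogonal to that of $\theta$.

If $d(a)=0$, then $a\in T_{0,0}\cap T_{1,1}$. By (2), $a\otimes1=\Delta(a)=a\otimes SS^*$, so $a=0$. Thus $d$ is injective.

By (6) and its adjoint, $d(I)T_{m,n}d(I)=0$ unless $m=n=0$, while $d(I)Ad(I)\subseteq d(I)$. So $d(I)$ is hereditary. It is full in $J$ by the definition of $J$. By (K2), $[d]$ is invertible.

Finally, $a=d(a)+\theta(a)$, so (K1) gives
$$[\iota][i]=[d][j]+[\theta]\quad\text{in }KK(I,T).$$
By (K2), $[\theta]=[\overline{XT},\theta,0]$. Multiplication $X\otimes_AT\to\overline{XT}$ is a graded unitary that carries $\varphi(a)\otimes1$ to $\theta(a)$. Hence $[\theta]=[{}_IX][i]$, and the formula follows. ∎

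### 3.5. Nuclearity

**Proposition 5.** *The algebra $T$ is nuclear.*

*Proof.* By Lemma 2, $D$ is Morita equivalent to $A$, so it is nuclear. Put
$$N_k=D+\sigma(D)+\dots+\sigma^{k-1}(D)\qquad(k\ge1).$$
Then $N_{k+1}=D+\sigma(N_k)$, and $\sigma(N_k)D\subseteq D$ by Lemma 2. By induction, $N_{k+1}$ is a $C^*$-algebra and an extension of a quotient of $N_k$ by $D$. So every $N_k$ is nuclear.

Let $\Phi_k$ be the compression of $\Delta$ by $1\otimes(e_{00}+\dots+e_{k-1,k-1})$. For $w\in T_{m,n}$, equation (2) gives
$$\Phi_k(w)=\sum_{0\le r<k-\max(m,n)}w\otimes e_{m+r,n+r}.$$
So $\Phi_k$ is a c.p.c. map $T\to N_k$. Let $\omega_k$ be the vector state of $k^{-1/2}(\xi_0+\dots+\xi_{k-1})$. The slice map $\mathrm{id}\otimes\omega_k:N_k\to T$ is c.p.c., and for $k>\max(m,n)$,
$$(\mathrm{id}\otimes\omega_k)\Phi_k(w)=\Big(1-\frac{\max(m,n)}k\Big)w.$$
These contractions converge to $\mathrm{id}_T$ on a dense subspace, and hence everywhere. By (N), $T$ is nuclear. ∎

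### 3.6. Conclusion

By Proposition 5 and (N), $\mathcal O$ is nuclear and $T\to\mathcal O$ has a c.p.c. section $\rho$. If $\alpha_T$ and $\alpha_{\mathcal O}$ are the grading automorphisms, then $\frac12(\rho+\alpha_T\rho\,\alpha_{\mathcal O})$ is a graded c.p.c. section. So (K3) gives both six-term sequences for
$$0\to J\xrightarrow{j}T\to\mathcal O\to0.$$

In these sequences, replace $J$ by $I$ and $T$ by $A$, using the invertible classes $[d]$ and $[i]$. The class $[j]$ becomes $[d][j][i]^{-1}=\gamma$, and the quotient map becomes the composite $A\to T\to\mathcal O$. This proves Theorem 1. ∎

Propositions 3 and 4 do not use nuclearity. So the conclusion of Theorem 1 holds for any separable $A$ for which $T\to\mathcal O$ has a c.p.c. section.

## 4. Relative graph algebras

Let $E=(E^0,E^1,r,s)$ be a countable directed graph. Let $V\subseteq E^0$ be a set of vertices $v$ for which $r^{-1}(v)$ is finite and nonempty.

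The algebra $C^*(E;V)$ is universal for mutually orthogonal projections $p_v$ ($v\in E^0$) and partial isometries $s_e$ ($e\in E^1$) with mutually orthogonal ranges, subject to
$$s_e^*s_e=p_{s(e)},\qquad s_es_e^*\le p_{r(e)},\qquad p_v=\sum_{r(e)=v}s_es_e^*\quad(v\in V).\tag{7}$$
A function $\delta:E^1\to\{0,1\}$ grades this algebra, with $p_v$ even and $s_e$ of degree $\delta(e)$. Graded $K$-theory and $K$-homology are $K_n^{\rm gr}=KK_n(\mathbb C,\cdot)$ and $K^n_{\rm gr}=KK_n(\cdot,\mathbb C)$.

Define the $V\times E^0$ matrices
$$A_V^\delta(v,w)=\sum_{r(e)=v,\ s(e)=w}(-1)^{\delta(e)},\qquad L=\mathbf 1-A^\delta_V,$$
where $\mathbf 1(v,w)$ is $1$ if $v=w$ and $0$ otherwise. The rows of $L$ are finitely supported. So it defines a map $L:\mathbb Z^{E^0}\to\mathbb Z^V$ of direct products and a map $L^t:\mathbb ZV\to\mathbb ZE^0$ of direct sums.

**Theorem 6** ([PSST, Theorem 3.1]). *With this grading,*
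$$K_0^{\rm gr}(C^*(E;V))\cong\operatorname{coker}L^t,\qquad K_1^{\rm gr}(C^*(E;V))\cong\ker L^t,$$
$$K^0_{\rm gr}(C^*(E;V))\cong\ker L,\qquad K^1_{\rm gr}(C^*(E;V))\cong\operatorname{coker}L.$$

*Proof.* Let $A=c_0(E^0)$, trivially graded, with minimal projections $p_v$, and let $I=c_0(V)$. Let
$$X=\bigoplus_{e\in E^1}p_{s(e)}A,$$
where the $e$-th summand has degree $\delta(e)$ and $a\in A$ acts on it on the left by the scalar $a(r(e))$. Write $s_e$ for the canonical generator of the $e$-th summand.

A representation of $X$ is the same thing as a family $(p_v,s_e)$ as above that satisfies the first two relations in (7). For $v\in V$ we have $\theta(p_v)=\sum_{r(e)=v}s_es_e^*$. So $\mathcal O_{X,I}=C^*(E;V)$ as graded algebras.

For a countable set $Z$, the group $KK_0(\mathbb C,c_0(Z))$ is free on the classes $[p_z]$. The map $y\mapsto([p_z]y)_{z\in Z}$ identifies $KK_0(c_0(Z),\mathbb C)$ with $\mathbb Z^Z$. Both odd groups vanish. These statements follow from the additivity of $K$-theory and of $K$-homology [Bl, Theorem 19.7.1].

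For $v\in V$, the class $[p_v][{}_IX]$ is that of the graded module $p_vX=\bigoplus_{r(e)=v}p_{s(e)}A$. An odd summand contributes with a minus sign, so
$$[p_v]\,\gamma=[p_v]-\sum_{r(e)=v}(-1)^{\delta(e)}[p_{s(e)}]=\sum_{w\in E^0}L(v,w)[p_w].$$
Thus right multiplication by $\gamma$ is $L^t$. Multiplying the same identity on the right by $y\in KK_0(A,\mathbb C)$ shows that left multiplication by $\gamma$ is $L$.

Theorem 1 with $B=\mathbb C$ now gives the exact sequences
$$0\to K_1^{\rm gr}(C^*(E;V))\to\mathbb ZV\xrightarrow{L^t}\mathbb ZE^0\to K_0^{\rm gr}(C^*(E;V))\to0,$$
$$0\to K^0_{\rm gr}(C^*(E;V))\to\mathbb Z^{E^0}\xrightarrow{L}\mathbb Z^V\to K^1_{\rm gr}(C^*(E;V))\to0.\qquad∎$$
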